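\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{One-Dimensional Symmetry of Ground States of Cahn--Hilliard-Type Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Phase transition energies are studied on flat tori and rectangular boxes of any dimension, with no smallness assumption on the width of the interface. For the double obstacle potential we prove that, whenever the uniform state is unstable, the minimizers with zero mean are one-dimensional. For the quartic potential we prove that the nonconstant unconstrained critical points of least energy are one-dimensional. Both results follow from sharp lower bounds for the energy in terms of the spectral gap, valid on every closed manifold with nonnegative Ricci curvature.
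\end{abstract}

\section{Introduction}

In the gradient theory of phase separation \cite{CH}, a binary mixture occupying a region $M$ has free energy per unit volume
\begin{equation}\label{F}
\frac{1}{|M|}\int_M\Big(\frac{\varepsilon}{2}|\nabla u|^2+\frac1\varepsilon W(u)\Big)\,dx .
\end{equation}
Here $u$ is the difference of the two concentrations and $\varepsilon>0$ measures the width of the interfaces. Two standard choices of $W$ are the double obstacle potential (see \cite{BE}) and the quartic potential,
\[
W_0(s):=\begin{cases}\frac12(1-s^2)&\text{if }|s|\le1,\\ +\infty&\text{otherwise,}\end{cases}
\qquad W_1(s):=\frac14(1-s^2)^2 .
\]
We write $\mathcal F^0_\varepsilon$ and $\mathcal F^1_\varepsilon$ for the corresponding functionals (\ref{F}), and $\av f$ for the mean value of $f$ over $M$. When $M$ is a box or a flat torus and the mixture is balanced, that is, $\av u=0$, the states of least energy are expected to be lamellar, i.e., to depend on one variable only.

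Minimizers on an interval were described in \cite{CGS} for smooth potentials and in \cite{BE} for $W_0$. In a cylinder, minimizers are monotone along the axis \cite{GM}. As $\varepsilon\to0^+$ the energy $\Gamma$-converges to a multiple of the perimeter (see \cite{Mo87}, \cite{St}, \cite{BE}), and the sets of least perimeter filling half of a cube are half cubes (see \cite{Ha}, \cite{BM}). The periodic problem for small $\varepsilon$ was studied from this point of view in \cite{CS}. The equilibria on a square were investigated by bifurcation theory and by numerical methods in \cite{MMW}. For the unconstrained problem, the least energy unstable solutions of the Allen--Cahn equation were characterized as mountain pass points in \cite{GG} and \cite{CGGM}, and the latter paper identifies them on the round sphere by symmetrization.

To our knowledge, the optimality of lamellae for every $\varepsilon$ and in every dimension has remained open, with or without the constraint. Rearrangements do not reduce the number of variables. Moreover, the limit problem has stable solutions that are not flat, such as the Schwarz P surface \cite{Ro}, so that a global comparison of energies is needed.

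We obtain this comparison in a more general setting. Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\ge1$ with nonnegative Ricci curvature, $\lambda_1$ is the first positive eigenvalue of $-\Delta$, and
\[
\varepsilon_*:=\frac1{\sqrt{\lambda_1}},\qquad \ell:=\frac{\pi}{\sqrt{\lambda_1}} .
\]
For both potentials, $u=0$ minimizes the energy among functions with zero mean if $\varepsilon\ge\varepsilon_*$, and is unstable if $\varepsilon<\varepsilon_*$.

For $0<\varepsilon<\varepsilon_*$ we introduce two profiles of minimal period $2\ell$. The first one, $q^0_\varepsilon$, is odd, is symmetric about $\ell/2$, and satisfies
\[
q^0_\varepsilon(t)=\sin\big(\min\{t/\varepsilon,\pi/2\}\big)\quad\text{for }0\le t\le\ell/2 .
\]
The second one, $q^1_\varepsilon$, is the unique solution of $\varepsilon^2q''=q^3-q$ with minimal period $2\ell$, $q(0)=0$, and $q'(0)>0$ (see Lemma \ref{orbits}).

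If $M=\mathbb R^n/\Lambda$ is a flat torus, then the shortest nonzero vectors of the dual lattice $\Lambda^*$ have length $1/(2\ell)$. A \emph{lamella with profile $q$} is a function
\[
u(x)=q(x\cdot\nu+t),\qquad\text{where } t\in\mathbb R,\quad |\nu|=1,\quad \frac{\nu}{2\ell}\in\Lambda^* .
\]

\begin{theorem}[Obstacle potential]\label{T0}
Let $0<\varepsilon<\varepsilon_*$. Then
\begin{equation}\label{bound0}
\mathcal F^0_\varepsilon(u)\ge\frac{\sqrt{\lambda_1}}2\big(1-\av u^2\big)\quad\text{for every }u\in H^1(M).
\end{equation}
If $M$ is a flat torus, then the minimum of $\mathcal F^0_\varepsilon$ under the constraint $\av u=0$ is $\sqrt{\lambda_1}/2$, and the minimizers are exactly the lamellae with profile $q^0_\varepsilon$.
\end{theorem}

The range of $\varepsilon$ is optimal. For $\varepsilon=\varepsilon_*$ every first eigenfunction with values in $[-1,1]$ is a minimizer, and it need not be one-dimensional.

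\begin{theorem}[Quartic potential]\label{T1}
Let $u\in C^2(M)$ be a nonconstant solution of
\begin{equation}\label{AC}
\varepsilon^2\Delta u=u^3-u .
\end{equation}
Then $\varepsilon<\varepsilon_*$ and
\begin{equation}\label{bound1}
\mathcal F^1_\varepsilon(u)\ge\frac1{2\ell}\int_0^{2\ell}\Big(\frac\varepsilon2|(q^1_\varepsilon)'|^2+\frac1\varepsilon W_1(q^1_\varepsilon)\Big)\,dt .
\end{equation}
If $M$ is a flat torus, equality holds if and only if $u$ is a lamella with profile $q^1_\varepsilon$.
\end{theorem}

Both theorems carry over to boxes (see Corollary \ref{box}). Theorem \ref{T0} settles the constrained problem for $W_0$. For $W_1$ we obtain less. Theorem \ref{T1} settles the unconstrained problem, and it shows that lamellae minimize $\mathcal F^1_\varepsilon$ among odd functions (see Corollary \ref{odd}). It does not exclude a minimizer of $\mathcal F^1_\varepsilon$ with zero mean and nonzero Lagrange multiplier.

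Lower bounds for the area of an interface in terms of $\lambda_1$ go back to Buser \cite{Bu} (see also \cite{Le}, \cite{DM}). Our method is to let $\varepsilon$ vary. To each $\varepsilon$ we attach the length of the circle whose ground state has the same energy per unit volume as that of $M$. This length tends to $2\ell$ as $\varepsilon\to\varepsilon_*$, and we show that it cannot increase when $\varepsilon$ decreases. The monotonicity amounts to a sharp upper bound for the share of the gradient term in the energy of a solution.

Section \ref{Sprel} fixes some conventions. For $W_0$, the bound on the gradient term is proved in Section \ref{Sgrad} and is applied in Section \ref{Smin}. For $W_1$, it takes the form of a moment inequality, which is proved in Section \ref{Smom}. Section \ref{Sleast} contains the proof of Theorem \ref{T1} and the two corollaries.

\section{Preliminaries}\label{Sprel}

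The curvature assumption is used only through Bochner's inequality
\begin{equation}\label{Bochner}
\tfrac12\Delta|\nabla u|^2\ge|\nabla^2u|^2+\nabla u\cdot\nabla\Delta u .
\end{equation}
Multiplying the metric by $\varepsilon^{-2}$ preserves this assumption and all mean values, and it turns $\varepsilon\mathcal F^i_\varepsilon$ into $\mathcal F^i_1$. When $\varepsilon$ is fixed we may therefore take $\varepsilon=1$.

The following observation will identify the cases of equality.

\begin{lemma}\label{flat}
Let $q$ solve $q''=f(q)$, with $f$ smooth and $q'>0$ on an open interval $I$. Let $A\subset\mathbb R^n$ be open and connected, and let $y:A\to I$ be smooth, with $|\nabla y|=1$. If $u:=q(y)$ solves $\Delta u=f(u)$, then $y$ is affine.
\end{lemma}

\begin{proof}
Since $\Delta u=f(u)+q'(y)\Delta y$, we have $\Delta y=0$. Applying (\ref{Bochner}) to $y$ gives $\nabla^2y=0$.
\end{proof}

Next we record the Euler--Lagrange equation for $W_0$. Fix $m\in(-1,1)$. By the direct method, $\mathcal F^0_1$ has a minimizer $u$ under the constraint $\av u=m$. By the first order condition, $u$ also minimizes the convex functional $v\mapsto\av{\frac12|\nabla v|^2-uv}$ among all $v$ with $|v|\le1$ and $\av v=m$. With $u$ held fixed, the minimum of this functional is a convex function of the prescribed mean. Let $a$ be a subgradient of this function at $m$. Then $u$ minimizes
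\[
v\mapsto\av{\tfrac12|\nabla v|^2-(u+a)v}
\]
under the sole constraint $|v|\le1$. This is an obstacle problem with constant obstacles and bounded right-hand side, so $u\in W^{2,r}(M)$ for every $r<\infty$ (see \cite[Chapter 1]{Fr}). Hence $u\in C^1(M)$, $u$ is smooth in the nonempty open set $\Omega:=\{|u|<1\}$, $\nabla u=0$ outside $\Omega$, and
\begin{equation}\label{EL}
-\Delta u=(u+a)\chi_\Omega\quad\text{a.e. in }M .
\end{equation}
Integration gives $\int_\Omega(u+a)\,dx=0$, and so $|a|<1$.

\section{Gradient estimates for the obstacle potential}\label{Sgrad}

The goal of this section is to show that the gradient term never carries more than half of the energy.

\begin{theorem}\label{equi}
Let $m\in(-1,1)$ and let $u$ minimize $\mathcal F^0_\varepsilon$ under the constraint $\av u=m$. Then
\begin{equation}\label{equi1}
\varepsilon^2\av{|\nabla u|^2}\le\av{1-u^2}.
\end{equation}
If equality holds, then $\varepsilon^2|\nabla u|^2=1-u^2$ and $\varepsilon^2\Delta u=-u$ in $\{|u|<1\}$.
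\end{theorem}

When the multiplier $a$ vanishes, (\ref{equi1}) holds pointwise, as in the estimates of Payne \cite{Pa} and Modica \cite{Mo85}. When $a\ne0$ the pointwise bound contains an error of order $a$, which we will cancel after integration. The error is expressed by the odd function
\[
\zeta(s):=\frac4\pi\big(\arcsin s+s\sqrt{1-s^2}\big)-2s,\qquad s\in[-1,1],
\]
introduced by Zhong and Yang \cite{ZY} in the study of eigenfunctions.

\begin{lemma}\label{zeta}
For $|s|<1$ we have $s\zeta(s)\ge0$, $|\zeta(s)|\le1-s^2$, and
\begin{equation}\label{zeta1}
s\zeta(s)+\frac4\pi(1-s^2)^{3/2}>1-s^2 .
\end{equation}
Moreover, $\zeta>0$ in $(0,1)$.
\end{lemma}

\begin{proof}
It is enough to consider $s\ge0$. Since $\zeta'(s)=\frac8\pi\sqrt{1-s^2}-2$, the function $\zeta$ is strictly concave on $[0,1]$. It vanishes at both endpoints, hence it is positive in between. The function $1-s^2-\zeta(s)$ vanishes at $1$ and has derivative $2(1-s)-\frac8\pi\sqrt{1-s^2}\le0$, so it is nonnegative. Finally, the difference of the two sides of (\ref{zeta1}) is
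\[
\frac4\pi\big(s\arcsin s+\sqrt{1-s^2}\big)-1-s^2 .
\]
It vanishes at $1$, and its derivative $\frac4\pi\arcsin s-2s$ is negative in $(0,1)$.
\end{proof}

The next lemma is the gradient estimate of \cite{ZY}. We include a proof because our functions solve the equation only away from their critical points.

\begin{lemma}\label{ZYlemma}
Let $0<a<R$ and let $v\in C^1(M)$ satisfy $\max|v|<R$. Assume that $v$ is smooth and solves $-\Delta v=v+a$ in $\{\nabla v\neq0\}$. Then $|\nabla v|^2<Z_R(v)$ in $M$, where
\[
Z_R(s):=R^2-s^2+aR\,\zeta(s/R).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{zeta}, for $r\ge R$ we have
\[
Z_r(v)\ge(1-v^2/r^2)(r^2-ar)>0 ,
\]
and this lower bound tends to $+\infty$ uniformly as $r\to+\infty$. If the statement fails, there is therefore a largest $r\ge R$ for which $\max(|\nabla v|^2-Z_r(v))\ge0$. For this $r$ the maximum is zero. Let $x_0$ be a maximum point and write $Z:=Z_r$.

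At $x_0$ we have $|\nabla v|^2=Z(v)>0$ and $2\nabla^2v\,\nabla v=Z'(v)\nabla v$, so that $|\nabla^2v|^2\ge Z'(v)^2/4$. By (\ref{Bochner}), at $x_0$,
\begin{equation}\label{touch}
0\ge\Delta\big(|\nabla v|^2-Z(v)\big)\ge Z'\big(\tfrac12Z'+v+a\big)-Z\,(Z''+2).
\end{equation}
Set $t:=v(x_0)/r$ and $w:=\frac8\pi\sqrt{1-t^2}$. Then
\[
Z=r^2(1-t^2)+ar\zeta(t),\qquad Z'=-2(v+a)+aw,\qquad Z''+2=-\frac{a\,t\,w}{r(1-t^2)} .
\]
Hence the right-hand side of (\ref{touch}) equals
\[
a^2w\Big(\frac w2-1+\frac{t\zeta(t)}{1-t^2}\Big),
\]
which is positive by (\ref{zeta1}). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
We take $\varepsilon=1$. Replacing $u$ by $-u$ if necessary, we may assume that $0\le a<1$ in (\ref{EL}). Apply Lemma \ref{ZYlemma} to $v=u-\delta$, with $a+\delta$ in place of $a$ and $R=1+2\delta$. Letting $\delta\to0^+$ we obtain
\begin{equation}\label{ZY1}
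|\nabla u|^2\le1-u^2+a\zeta(u)\quad\text{in }M .
\end{equation}

Define
\[
b(s):=-\frac1{\sqrt{1-s^2}}\int_s^1\frac{\zeta(t)}{\sqrt{1-t^2}}\,dt,\qquad|s|<1 .
\]
By Lemma \ref{zeta} the function $b$ is even and negative, and $|b(s)|\le1-|s|$. It solves
\begin{equation}\label{b}
(1-s^2)b'(s)=\zeta(s)+sb(s).
\end{equation}
The two terms on the right have opposite signs, and each is at most $1-s^2$ in absolute value. Thus $|b'|\le1$, and $b$ extends to a Lipschitz function on $[-1,1]$ vanishing at $\pm1$. Testing (\ref{EL}) with $b(u)$ gives
\[
\int_\Omega b'(u)|\nabla u|^2dx=\int_\Omega(u+a)b(u)\,dx .
\]
Since $1-ab'>0$, from this identity, (\ref{ZY1}), and (\ref{b}) we get
\begin{align*}
\int_M|\nabla u|^2dx&=\int_\Omega\Big(\big(1-ab'(u)\big)|\nabla u|^2+a(u+a)b(u)\Big)dx\\
&\le\int_\Omega\Big(\big(1-ab'(u)\big)\big(1-u^2+a\zeta(u)\big)+a(u+a)b(u)\Big)dx\\
&=\int_M(1-u^2)\,dx+a^2\int_\Omega\big(b(u)-b'(u)\zeta(u)\big)\,dx .
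\end{align*}
By (\ref{b}) and Lemma \ref{zeta}, for $|s|<1$,
\[
b(s)-b'(s)\zeta(s)=b(s)\Big(1-\frac{s\zeta(s)}{1-s^2}\Big)-\frac{\zeta(s)^2}{1-s^2}<0 .
\]
This proves (\ref{equi1}). Equality forces $a=0$ and equality in (\ref{ZY1}) throughout $\Omega$.
\end{proof}

\section{Minimizers for the obstacle potential}\label{Smin}

\begin{proof}[Proof of Theorem \ref{T0}]
\textbf{Step 1: The lower bound.} Inequality (\ref{bound0}) is trivial if $|\av u|\ge1$. Fix $m\in(-1,1)$ and let $f(\varepsilon)$ be the minimum of $\mathcal F^0_\varepsilon$ under the constraint $\av u=m$. Since
\[
\mathcal F^0_\eta\le\max\{\eta/\varepsilon,\varepsilon/\eta\}\,\mathcal F^0_\varepsilon ,
\]
the function $f$ is locally Lipschitz. Let $\varepsilon$ be a point of differentiability and let $u$ be a corresponding minimizer. The function $\eta\mapsto\mathcal F^0_\eta(u)$ touches $f$ from above at $\varepsilon$. Hence, by Theorem \ref{equi},
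\[
f'(\varepsilon)=\frac12\av{|\nabla u|^2}-\frac1{2\varepsilon^2}\av{1-u^2}\le0 .
\]
It follows that $f(\varepsilon)\ge f(\varepsilon_*)$ for $\varepsilon<\varepsilon_*$. On the other hand, if $|v|\le1$ and $\av v=m$, the Poincar\'e inequality yields
\[
\mathcal F^0_{\varepsilon_*}(v)\ge\frac{\sqrt{\lambda_1}}2\big(\av{v^2}-m^2\big)+\frac{\sqrt{\lambda_1}}2\av{1-v^2}=\frac{\sqrt{\lambda_1}}2(1-m^2).
\]
This proves (\ref{bound0}).

\noindent\textbf{Step 2: The case of equality.} Let $M=\mathbb R^n/\Lambda$. A single transition $\sin(t/\varepsilon)$, $|t|<\pi\varepsilon/2$, has one-dimensional energy $\pi/2$. Thus a lamella with profile $q^0_\varepsilon$ has zero mean and energy $\pi/(2\ell)=\sqrt{\lambda_1}/2$, and it is a minimizer.

Conversely, let $u$ be any minimizer with zero mean. By (\ref{bound0}), the function $\eta\mapsto\mathcal F^0_\eta(u)$ attains its minimum over $(0,\varepsilon_*)$ at $\varepsilon$. Therefore equality holds in (\ref{equi1}).

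Regard $u$ as a periodic function on $\mathbb R^n$, and let $A$ be a connected component of $\{|u|<1\}$. By Theorem \ref{equi} and Lemma \ref{flat}, there are a unit vector $\nu$ and $t\in\mathbb R$ such that $\varepsilon\arcsin u(x)=x\cdot\nu+t$ in $A$. The set $A$ is open and relatively closed in the slab $\{|x\cdot\nu+t|<\pi\varepsilon/2\}$, so it coincides with this slab. Disjoint slabs are parallel, and $\nabla u=0$ where $|u|=1$. Hence $u(x)=q(x\cdot\nu)$ for some nonconstant continuous function $q$.

Every element of $\Lambda\cdot\nu$ is a period of $q$. If $L$ is the minimal period, then $\nu/L\in\Lambda^*$, and so $L\le2\ell$. The function $q$ has $N\ge2$ transitions per period, and
\[
\frac{\pi}{2\ell}=\mathcal F^0_\varepsilon(u)=\frac{N\pi}{2L}.
\]
Thus $N=2$ and $L=2\ell$. Since $\av u=0$, the intervals where $q=1$ and $q=-1$ have the same length. We conclude that $q$ is a translate of $q^0_\varepsilon$.
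\end{proof}

\section{A moment inequality for the quartic potential}\label{Smom}

In this section $\varepsilon=1$. Set $U(s):=\frac12s^2-\frac14s^4=\frac14-W_1(s)$. Let $u$ be a nonconstant solution of (\ref{AC}), which now reads $\Delta u=-U'(u)$. Then $u$ is smooth, and $|u|<1$ by the maximum principle. We consider the function
\[
P:=\tfrac12|\nabla u|^2+U(u),
\]
which is constant for one-dimensional solutions. The first lemma is classical (see \cite{Pa}, \cite{Mo85}).

\begin{lemma}\label{Pf}
We have $0\le P<\frac14$ and
\begin{equation}\label{P1}
|\nabla u|^2\Delta P\ge|\nabla P|^2-2U'(u)\nabla u\cdot\nabla P .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{Bochner}), $\Delta P\ge|\nabla^2u|^2-U'(u)^2$. Also,
\[
|\nabla u|^2|\nabla^2u|^2\ge|\nabla^2u\,\nabla u|^2=|\nabla P-U'(u)\nabla u|^2 .
\]
These two inequalities give (\ref{P1}). If the set of maximum points of $P$ contained no critical point of $u$, it would be open by the strong maximum principle, hence equal to $M$. This is impossible, because $u$ has critical points. Thus $\max P=U(u(x_0))<\frac14$ for some $x_0$. Finally, $P\ge0$ since $U\ge0$ on $[-1,1]$.
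\end{proof}

We will integrate (\ref{P1}) against a weight depending on $u$ and $P$. The sign of the weight is read from its Taylor series. Subscripts $s$ and $p$ denote partial derivatives.

\begin{lemma}\label{series}
There exist functions $\gamma(s,p)$, $\rho(s,p)$, and $G(p)$, holomorphic for $|s|<1$ and $|p|<\frac14$ and with nonnegative Taylor coefficients at the origin, such that
\begin{align}
2\big(p-U(s)\big)\gamma_s-U'(s)\gamma&=G(p)-s^2,\label{gam}\\
4U'(s)\rho-2\big(p-U(s)\big)\rho_s&=\gamma_p .\label{rho}
\end{align}
Moreover, $G(p)=p+\frac98p^2+O(p^3)$.
\end{lemma}

\begin{proof}
We look for
\[
\gamma=\sum_{j\ge0}g_j(p)s^{2j+1},\qquad\rho=\sum_{j\ge0}r_j(p)s^{2j},\qquad G=2p\,g_0(p).
\]
Set $g_{-1}=r_{-1}=0$. Comparing powers of $s$, we see that (\ref{gam}) and (\ref{rho}) are equivalent to
\begin{align}
(4j+4)\,g_j&=4p(2j+3)\,g_{j+1}+(2j+1)\,g_{j-1}+2\delta_{j0},\label{gj}\\
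(2j+4)\,r_j&=4p(j+1)\,r_{j+1}+(j+3)\,r_{j-1}+g_j'\label{rj}
\end{align}
for all $j\ge0$. After division by the coefficient on the left, each system has the form $z=B(p)z+z^0(p)$ in the space of bounded sequences. The entries of $B(p)$ are affine functions of $p$ with nonnegative coefficients. Since $(2j+3)+(2j+1)=4j+4$ and $(j+1)+(j+3)=2j+4$, in both cases
\[
\|B(p)\|\le1-\tfrac14(1-4|p|)<1\quad\text{for }|p|<\tfrac14 .
\]
Consequently, if $z^0$ is a holomorphic function on $\{|p|<\frac14\}$, with values in the bounded sequences and with nonnegative Taylor coefficients, then so is $z:=\sum_{k\ge0}B^kz^0$.

We apply this first to (\ref{gj}). The derivative of the solution $(g_j)$ has the same properties, so we can then solve (\ref{rj}). Both sequences are bounded locally uniformly in $p$, and hence the series for $\gamma$ and $\rho$ converge for $|s|<1$. Finally, (\ref{gj}) gives $g_0(0)=\frac12$, $g_1(0)=\frac3{16}$, and $g_0=\frac12+3pg_1$, from which the expansion of $G$ follows.
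\end{proof}

\begin{lemma}[Moment inequality]\label{moment}
We have $\av{u^2}\ge G(\av P)$, with equality if and only if $P$ is constant.
\end{lemma}

\begin{proof}
We evaluate $\gamma$, $\rho$, and their derivatives at $(u,P)$, as we may by Lemma \ref{Pf}. Since $|\nabla u|^2=2(P-U(u))$, equation (\ref{gam}) gives
\[
\operatorname{div}(\gamma\nabla u)=G(P)-u^2+\gamma_p\nabla u\cdot\nabla P .
\]
Therefore
\begin{equation}\label{m1}
\av{u^2-G(P)}=\av{\gamma_p\nabla u\cdot\nabla P}.
\end{equation}
The function $\rho$ is even in $s$ and $P\ge0$, so $\rho\ge0$ and $\rho_p\ge0$. We multiply (\ref{P1}) by $\rho$ and integrate by parts, using
\[
\nabla\big(\rho|\nabla u|^2\big)=\big(2\rho+|\nabla u|^2\rho_p\big)\nabla P+\big(|\nabla u|^2\rho_s-2U'(u)\rho\big)\nabla u .
\]
The result is
\[
\big\langle\big(4U'(u)\rho-|\nabla u|^2\rho_s\big)\nabla u\cdot\nabla P\big\rangle\ge\big\langle\big(3\rho+|\nabla u|^2\rho_p\big)|\nabla P|^2\big\rangle\ge0 .
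\]
By (\ref{rho}), the first expression is the right-hand side of (\ref{m1}). Since $G$ is strictly convex on $[0,\frac14)$, Jensen's inequality yields
\[
\av{u^2}\ge\av{G(P)}\ge G(\av P),
\]
and the last inequality is strict unless $P$ is constant. If $P$ is constant, equality follows from (\ref{m1}).
\end{proof}

We now restate this in terms of the energy. Testing the equation with $u$ gives $\av{|\nabla u|^2}=\av{u^2}-\av{u^4}$. Hence $\av P=\av{u^2}-\frac34\av{u^4}$ and
\begin{equation}\label{ids}
\mathcal F^1_1(u)=\tfrac14-\tfrac14\av{u^4}=\tfrac14-\tfrac13\big(\av{u^2}-\av P\big)=\av{|\nabla u|^2}+\tfrac14-\av P .
\end{equation}
In particular, $0<\mathcal F^1_1(u)<\frac14$.

For $0<p<\frac14$ let $Q_p$ be the periodic solution of $Q''=-U'(Q)$ with $Q(0)=0$ and $Q'(0)=\sqrt{2p}$. Let $2T(p)$ be its minimal period, $h(p)$ its mean energy, and $d(p)$ the mean value of $(Q_p')^2$. The function $T$ is smooth, with $T(0^+)=\pi$ and $T(p)\to+\infty$ as $p\to\frac14$. Applying Lemma \ref{moment} and (\ref{ids}) to $Q_p$ on a circle, we find
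\begin{equation}\label{h}
h(p)=\tfrac14-\tfrac13\big(G(p)-p\big)=d(p)+\tfrac14-p .
\end{equation}

\begin{lemma}\label{orbits}
The function $h$ is a decreasing diffeomorphism of $(0,\frac14)$ onto itself. The function $\tau:=T\circ h^{-1}$ is a decreasing diffeomorphism of $(0,\frac14)$ onto $(\pi,+\infty)$, and
\begin{equation}\label{tau}
(\log\tau)'(h(p))=-\frac1{d(p)} .
\end{equation}
In particular, $T$ is strictly increasing.
\end{lemma}

\begin{proof}
By (\ref{h}) and Lemma \ref{series}, $h'<0$ and $h(0^+)=\frac14$. The action
\[
S(p):=T(p)d(p)=\int_{-1}^1\sqrt{2(p-U(s))^+}\,ds
\]
is bounded and satisfies $S'=T$. Hence $d(p)\to0$ and $h(p)\to0$ as $p\to\frac14$. Differentiating $Th=S+(\frac14-p)T$ gives $Th'=-d\,T'$, which is (\ref{tau}).
\end{proof}

\begin{theorem}\label{share}
Let $p\in(0,\frac14)$ be defined by $h(p)=\mathcal F^1_1(u)$. Then $\av{|\nabla u|^2}\le d(p)$. If equality holds, then $P=p$ in $M$.
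\end{theorem}

\begin{proof}
By Lemma \ref{moment}, (\ref{ids}), and (\ref{h}), we have $h(p)\le h(\av P)$, and so $\av P\le p$. Therefore
\[
\av{|\nabla u|^2}=h(p)-\tfrac14+\av P\le h(p)-\tfrac14+p=d(p).
\]
If equality holds, then $\av P=p$. In this case equality holds in Lemma \ref{moment}, and $P$ is constant.
\end{proof}

\section{Solutions of least energy}\label{Sleast}

Let $\widetilde W$ be equal to $W_1$ on $[-1,1]$ and to $(|s|-1)^2$ elsewhere, and set
\[
\mathcal H_\varepsilon(v):=\big\langle\tfrac{\varepsilon^2}2|\nabla v|^2+\widetilde W(v)\big\rangle .
\]
This functional is coercive, is of class $C^1$ on $H^1(M)$, and satisfies the Palais--Smale condition. Its critical points take values in $[-1,1]$. They are the solutions of (\ref{AC}), and on them $\mathcal H_\varepsilon=\varepsilon\mathcal F^1_\varepsilon$. Define
\[
c(\varepsilon):=\inf_\sigma\max_{t\in[0,1]}\mathcal H_\varepsilon(\sigma(t)),
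\]
where $\sigma$ ranges over the continuous paths in $H^1(M)$ from $-1$ to $1$.

The path of constants shows that $c\le\frac14$. Every path contains a function with zero mean. By Rellich's theorem this implies $c>0$. By the Poincar\'e inequality and the bound $\widetilde W(s)\ge\frac14-\frac12s^2$, it also implies
\begin{equation}\label{cstar}
c(\varepsilon)=\tfrac14\quad\text{for }\varepsilon\ge\varepsilon_* .
\end{equation}
Since $c(\varepsilon)\le c(\eta)\le(\eta/\varepsilon)^2c(\varepsilon)$ for $\varepsilon<\eta$, the function $c$ is locally Lipschitz. By the mountain pass theorem \cite{AR}, $c(\varepsilon)$ is a critical value of $\mathcal H_\varepsilon$. Constant solutions have energy $0$ or $\frac14$, so the corresponding critical point is nonconstant whenever $c(\varepsilon)<\frac14$.

The next lemma rests on the instability of nonconstant solutions (see \cite{CaH}, \cite{Ma}) and on a construction of optimal paths used in \cite{GG} and \cite{CGGM}.

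\begin{lemma}\label{path}
If $u$ is a nonconstant solution of (\ref{AC}), then $c(\varepsilon)\le\mathcal H_\varepsilon(u)$ and
\begin{equation}\label{dini}
c(\eta)\le\mathcal H_\varepsilon(u)+(\eta-\varepsilon)\,\varepsilon\av{|\nabla u|^2}+o(|\eta-\varepsilon|)\quad\text{as }\eta\to\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Integrating (\ref{Bochner}), we see that the quadratic form of $-\varepsilon^2\Delta+W_1''(u)$ is nonpositive at $|\nabla u|$. This function is not identically zero and vanishes somewhere, so it is not a first eigenfunction. Hence the first eigenvalue is negative. Let $\phi>0$ be the first eigenfunction. If $t_0>0$ is small, then for $0<t\le t_0$ the function $u+t\phi$ is a strict subsolution, is less than $1$, and has energy strictly below $\mathcal H_\varepsilon(u)$.

The solution of $\partial_tv=\varepsilon^2\Delta v-W_1'(v)$ starting from $u+t_0\phi$ increases in time, has nonincreasing energy, and converges in $C^2(M)$ to a solution $v_\infty\le1$ of (\ref{AC}). The first eigenvalue at $v_\infty$ is nonnegative. Otherwise, the integral of the positive function $v_\infty-v$ against the first eigenfunction would be increasing for large times. By the first part of the proof, $v_\infty$ is constant. Since $0$ is unstable and $v_\infty>-1$, we get $v_\infty=1$.

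In the same way $u-t_0\phi$ is joined to $-1$. After reparametrization we obtain an admissible path $\sigma$ along which $\mathcal H_\varepsilon$ attains its maximum only at $u$. This proves the first assertion.

Let $v_\eta$ maximize $\mathcal H_\eta$ along $\sigma$. By compactness, $v_\eta\to u$ in $H^1(M)$ as $\eta\to\varepsilon$. Since
\[
c(\eta)\le\mathcal H_\eta(v_\eta)\le\mathcal H_\varepsilon(u)+\tfrac12(\eta^2-\varepsilon^2)\av{|\nabla v_\eta|^2},
\]
inequality (\ref{dini}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{path} and (\ref{ids}), $c(\varepsilon)\le\mathcal H_\varepsilon(u)<\frac14$. Hence $\varepsilon<\varepsilon_*$ by (\ref{cstar}).

\noindent\textbf{Step 1: The lower bound.} We have $q^1_\varepsilon(t)=Q_p(t/\varepsilon)$, where $T(p)=\ell/\varepsilon$. Thus the right-hand side of (\ref{bound1}) is $\varepsilon^{-1}\tau^{-1}(\ell/\varepsilon)$, and it suffices to prove that
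\begin{equation}\label{claim}
c(\eta)\ge\tau^{-1}(\ell/\eta)\quad\text{for }0<\eta<\varepsilon_* .
\end{equation}
Extend $\tau$ continuously by $\tau(\frac14):=\pi$ and set
\[
L(\eta):=\eta\,\tau(c(\eta)).
\]
Since $\tau$ is decreasing, (\ref{claim}) is equivalent to $L(\eta)\le\ell$. This is clear if $c(\eta)=\frac14$, because then $L(\eta)=\pi\eta<\ell$.

Let $(\eta_0,\eta_1)$ be a connected component of $\{c<\frac14\}$. By (\ref{cstar}) we have $\eta_1\le\varepsilon_*$, and $c(\eta_1)=\frac14$. Let $\eta\in(\eta_0,\eta_1)$ be a point of differentiability of $c$, and let $v$ be a nonconstant critical point of $\mathcal H_\eta$ at the level $c(\eta)$. By (\ref{dini}) and Theorem \ref{share},
\[
\eta\,c'(\eta)=\eta^2\av{|\nabla v|^2}\le d\big(h^{-1}(c(\eta))\big).
\]
Together with (\ref{tau}), this gives
\[
\eta\,(\log L)'(\eta)=1-\frac{\eta\,c'(\eta)}{d\big(h^{-1}(c(\eta))\big)}\ge0 .
\]
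The function $L$ is locally Lipschitz in $(\eta_0,\eta_1)$ and continuous at $\eta_1$. Therefore $L\le L(\eta_1)=\pi\eta_1\le\ell$ in $(\eta_0,\eta_1)$, and (\ref{claim}) is proved.

\noindent\textbf{Step 2: The case of equality.} Let $M=\mathbb R^n/\Lambda$. Lamellae with profile $q^1_\varepsilon$ solve (\ref{AC}) and give equality in (\ref{bound1}).

Conversely, assume that $\mathcal H_\varepsilon(u)=\tau^{-1}(\ell/\varepsilon)=h(p)$. By (\ref{claim}) and (\ref{dini}), the derivative of $\eta\mapsto\tau^{-1}(\ell/\eta)$ at $\varepsilon$ equals $\varepsilon\av{|\nabla u|^2}$. By (\ref{tau}) it also equals $d(p)/\varepsilon$. Thus equality holds in Theorem \ref{share}, and
\[
\tfrac{\varepsilon^2}2|\nabla u|^2+U(u)=p\quad\text{in }M .
\]
Near a point where $\nabla u\ne0$ we can then write $u=q^1_\varepsilon(y)$, with $|y|<\ell/2$ and $|\nabla y|=1$. By Lemma \ref{flat}, $u(x)=q^1_\varepsilon(x\cdot\nu+t)$ near that point, for some unit vector $\nu$ and some $t\in\mathbb R$. Both sides are real analytic, so they agree on $\mathbb R^n$. Since $u$ is $\Lambda$-periodic, $\nu/(2\ell)\in\Lambda^*$.
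\end{proof}

\begin{corollary}\label{odd}
Let $M$ be a flat torus and let $0<\varepsilon<\varepsilon_*$. The minimizers of $\mathcal F^1_\varepsilon$ among the functions satisfying $u(-x)=-u(x)$ are the odd lamellae with profile $q^1_\varepsilon$.
\end{corollary}

\begin{proof}
A minimizer $u$ exists, and $|u|\le1$ by truncation. The first variation at $u$ vanishes on odd test functions by minimality, and on even ones by symmetry. Hence $u$ solves (\ref{AC}). Its energy is at most that of an odd lamella, which is less than $\mathcal F^1_\varepsilon(0)$. Thus $u$ is nonconstant, and Theorem \ref{T1} applies with equality.
\end{proof}

\begin{corollary}[Boxes]\label{box}
Let $D:=(0,\ell_1)\times\dots\times(0,\ell_n)$, let $\ell:=\max_i\ell_i$, and let $0<\varepsilon<\ell/\pi$.
\begin{itemize}
\item[(i)] The minimizers of $\mathcal F^0_\varepsilon$ on $D$ with zero mean are exactly the functions $\pm q^0_\varepsilon(x_i-\ell/2)$ with $\ell_i=\ell$.
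\item[(ii)] Among the bounded nonconstant solutions of (\ref{AC}) in $D$ with homogeneous Neumann conditions, those of least energy are exactly the functions $\pm q^1_\varepsilon(x_i-\ell/2)$ with $\ell_i=\ell$.
\end{itemize}
\end{corollary}

\begin{proof}
Even reflection extends functions on $D$ to the torus $\prod_i\mathbb R/(2\ell_i\mathbb Z)$. It preserves mean values, energies, and solutions. The shortest dual vectors of this torus are $\pm e_i/(2\ell)$ with $\ell_i=\ell$. The lamellae that are even in every variable are precisely the functions listed, so the conclusion follows from Theorems \ref{T0} and \ref{T1}.
\end{proof}

\end{document}
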